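\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\K}{\kappa}
\newcommand{\lam}{\lambda_{\ast}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title[The diameter of inhomogeneous random graphs]
{A short proof of the diameter theorem for inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

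\begin{abstract}
We give a short and self-contained proof of the theorem of Fraiman and
Mitsche on the diameter of the inhomogeneous random graph $G(n,\K,p)$.
The lower bounds come from counting paths between one pair of vertices,
and the upper bounds from one greedily grown tree. The last case of the
original statement is not correct as printed. We prove a corrected form
and show by examples that each correction is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this note we revisit the diameter of random graphs whose edges are
independent but not equally likely. Fraiman and Mitsche \cite{FM15}
bounded it in terms of finite graphs that approximate the model. We
derive their bounds from two elementary estimates.

Fix a Borel probability measure $\mu$ on a separable metric space $\cS$,
and a symmetric measurable function $\K:\cS^2\to[0,1]$. Give the vertices
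$1,\dots,n$ independent \emph{types} $X_1,\dots,X_n$ with law $\mu$.
Given the types, the graph $G=G(n,\K,p)$ contains each edge $uv$
independently with probability $p_{uv}=\K(X_u,X_v)p$, where
$p=p(n)\in(1/n,1]$. We keep the standing assumptions of \cite{FM15}: the
kernel $\K$ is continuous almost everywhere, it is irreducible (it does
not vanish almost everywhere on $\cA\times(\cS\setminus\cA)$ when
$0<\mu(\cA)<1$), and
\[
\lam:=\essinf_{x}\int\K(x,y)\,d\mu(y)>0 .
\]

Partitions of $\cS$ are finite and measurable, and null parts are
discarded. A partition $\bA$ is the vertex set of two graphs, in which
loops are allowed. Parts $\cA,\cB$ are adjacent in the \emph{lower graph}
$P_\ell(\bA)$ if the essential infimum $\K_\ell(\cA,\cB)$ of $\K$ on
$\cA\times\cB$ is positive. They are adjacent in the \emph{upper graph}
$P_u(\bA)$ if the essential supremum is positive.

For such a graph $P$, let $\diam P$ be the least $d$ such that any two
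parts, equal or not, are joined by a walk of length between $1$ and
$d$.\footnote{If walks of length $0$ counted, the one-part partition
would give $\Delta_\ell=0$ for every kernel. For other partitions our
convention can only turn diameter $1$ into $2$, which does not affect
Theorem~\ref{thm:main} because $\Phi\ge2$.}
As for primitive matrices, the \emph{exponent} $\ex P$ is the least
$k\ge1$ such that any two parts, equal or not, are joined by a walk of
length exactly $k$. Every larger $k$ then has this property too. Both
quantities may be infinite. Put
\begin{align*}
\Delta_\ell&=\inf_\bA\diam P_\ell(\bA), &
\Delta_u&=\sup_\bA\diam P_u(\bA),\\
\Gamma_\ell&=\inf_\bA\ex P_\ell(\bA), &
\Gamma_u&=\sup_\bA\ex P_u(\bA).
\end{align*}
Thus $k<\Gamma_u$ says that some upper graph has two parts with no walk
of length exactly $k$ between them. Our first result is the analogue for
exponents of \cite[Theorem~1]{FM15}.

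\begin{theorem}\label{thm:exp}
If $\Delta_\ell<\infty$, then $\Gamma_u\le\Gamma_\ell\le\Gamma_u+2$.
\end{theorem}

The \emph{expansion factor} is $\Phi=\lceil\log n/\log np\rceil$. As in
\cite{FM15}, the distance from $\log n/\log np$ to the nearest integer is
assumed to be at least $2\log\log n/\log np$. Equivalently,
\begin{equation}\label{eq:gap}
(np)^{\Phi-1}\le\frac{n}{\log^2n}
\qquad\text{and}\qquad
(np)^{\Phi}\ge n\log^2n .
\end{equation}
We can now state the main theorem.

\begin{theorem}\label{thm:main}
Each of the following holds with high probability, that is, with
probability tending to $1$ along those $n$ that satisfy its hypothesis.
\begin{enumerate}[(i)]
\item If $\Phi<\Delta_u$, then $\Delta_u\le\diam G\le\Delta_\ell$.
\item If $\Delta_u\le\Phi<\Delta_\ell$, then
$\Phi\le\diam G\le\Delta_\ell$. If also $\Phi<\Gamma_u$, then
$\diam G\ge\Phi+1$.
\item If $\Delta_\ell\le\Phi=o(\log\log n)$, then
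$\Phi\le\diam G\le\Phi+1$. The diameter is $\Phi+1$ if $\Phi<\Gamma_u$,
and it is $\Phi$ if $\Phi\ge\Gamma_\ell$. For
$\Phi\notin\{\Gamma_u,\Gamma_u+1\}$,
\[
\diam G=\Phi+1\quad\text{if and only if}\quad\Phi<\Gamma_u .
\]
\end{enumerate}
The lower bounds in \textup{(iii)} hold without the condition
$\Phi=o(\log\log n)$.
\end{theorem}

This is \cite[Theorem~2]{FM15} with three changes. Part (iii) is false if
any one of them is omitted.
\begin{enumerate}[(a)]
\item The original asks for two parts with no walk of length $\Phi$ in
\emph{every} upper graph, and we ask for them in \emph{some} upper graph.
This strengthens the lower bounds, and the equivalence requires it
(Example~\ref{ex:bip}).
\item The original displays no bound on $\Phi$, although its proof treats
only bounded or very slowly growing lengths
\cite[Lemmas~1 and~5]{FM15}. Our range $o(\log\log n)$ cannot be extended
to any constant multiple of $\log\log n$ (Example~\ref{ex:growth}).
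\item The original asserts the equivalence for all $\Phi$, but it can
fail at both excluded values (Example~\ref{ex:iff}). The argument given
for the ``only if'' direction \cite[Lemma~11]{FM15} assumes
$\Phi\ge\Gamma_\ell$. Theorem~\ref{thm:exp} supplies the missing passage
from upper to lower graphs.
\end{enumerate}

\subsection{Background and history}
The model goes back to S\"oderberg \cite{Sod02} and to Bollob\'as, Janson
and Riordan \cite{BJR07}. Devroye and Fraiman \cite{DF14} used lower
partition graphs to find its connectivity threshold. For the diameter of
$G(n,p)$ see Klee and Larman \cite{KL81}, Bollob\'as \cite{Bol81} and, in
the sparse range, Riordan and Wormald \cite{RW10}.

The only earlier argument for Theorem~\ref{thm:main} that we know is that
of \cite{FM15}. For the upper bounds it estimates the neighborhood of a
set in three ranges of size, iterates the estimate with a truncation, and
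joins neighborhoods grown from both endpoints. For the lower bounds it
uses the theorem of Bollob\'as, a coupling with $G(n,p)$ and sprinkling.
None of these steps appears here. We only ever grow the neighborhood of a
single vertex, and our probabilistic tools are Markov's inequality and
the law of large numbers.

Both of our estimates have precedents in $G(n,p)$. The path count is
standard. It appears, for instance, in the sketch of Hegarty and Zhelezov
\cite[Section~2]{HZ12}, whose upper bound uses Janson's inequality and a
count of overlapping paths. Growing a regular tree from one vertex and
attaching a second vertex to a leaf is a device used by He and Liang
\cite[proof of Theorem~5]{HL10} for rainbow connectivity. We steer this
tree along a walk in a lower graph and stop its branching after $\Phi-1$
generations, so that one construction serves for all the lengths we need.
The iterated kernels in Lemma~\ref{lem:two} are also a familiar tool; see
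\cite{SPC25} for their use in defining distances on graphons.

\subsection{Structure of the paper}
Section~\ref{sec:frame} fixes notation and counts short paths.
Section~\ref{sec:partitions} compares upper and lower graphs and proves
Theorem~\ref{thm:exp}. Section~\ref{sec:lift} constructs the tree, and
Section~\ref{sec:diameter} deduces Theorem~\ref{thm:main}. The examples,
on which no proof depends, are in Section~\ref{sec:examples}.

\section{Framework}\label{sec:frame}

We take $n$ large throughout. From \eqref{eq:gap} and $p\le1$ we get
$np\ge\log^4n$ and $\Phi\ge2$. We write $d(u,v)$ for the distance in $G$
and $V(\cA)=\{v:X_v\in\cA\}$. The \emph{part of a vertex} is the part
that contains its type.

For each fixed partition $\bA$ there is a constant $\eps\in(0,1)$ such
that, with high probability, the types have the following properties:
\begin{itemize}
\item[(T1)] $|V(\cA)|\ge2\eps n$ for every $\cA\in\bA$;
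\item[(T2)] $p_{uv}\ge\eps p$ if the parts of $u$ and $v$ are adjacent in
$P_\ell(\bA)$;
\item[(T3)] $p_{uv}=0$ if the parts of $u$ and $v$ are not adjacent in
$P_u(\bA)$.
\end{itemize}
Indeed, (T1) follows from the law of large numbers, and the other two
hold almost surely. We shall apply this to at most four partitions, none
depending on $n$. From now on we condition on types with these
properties, so the edges are independent.

\begin{lemma}\label{lem:count}
Let $u\ne v$ be vertices, possibly chosen according to the types. With
high probability, $d(u,v)\ge\Phi$.
\end{lemma}

\begin{proof}
By \eqref{eq:gap}, the expected number of shorter paths from $u$ to $v$
is at most
\[
\sum_{k=1}^{\Phi-1}n^{k-1}p^k\le\frac{2(np)^{\Phi-1}}{n}
\le\frac{2}{\log^2n}.\qedhere
\]
\end{proof}

\section{Upper and lower exponents}\label{sec:partitions}

This section involves no randomness. Note that a walk of positive length
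can be \emph{padded}: going back and forth along an edge lengthens it by
any even number.

\begin{lemma}\label{lem:basic}
We have $\Delta_u\le\Delta_\ell$ and $\Gamma_u\le\Gamma_\ell$. Each of
the four values is attained by a partition.
\end{lemma}

\begin{proof}
Let $\bA,\bB$ be partitions, and say that two sets \emph{overlap} if
their intersection has positive measure. If $\cA_0,\dots,\cA_k$ is a walk
in $P_\ell(\bA)$ and $\cB_t\in\bB$ overlaps $\cA_t$ for each $t$, then
$\cB_0,\dots,\cB_k$ is a walk in $P_u(\bB)$. Every part of either
partition overlaps a part of the other, so both inequalities follow.

The infima are clearly attained. For the suprema it suffices to bound the
finite values. The neighbors of any part in $P=P_u(\bA)$ have total
measure at least $\lam$, and the parts in positions $0,3,6,\dots$ of a
shortest path have disjoint neighborhoods. So $d=\diam P$, if finite, is
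at most $3/\lam$. If $\ex P$ is finite, then $P$ is connected and not
bipartite. For each part $\cA$, some edge then has both ends equally far
from $\cA$, so $\cA$ lies on a closed walk of odd length at most $2d+1$.
Any two parts are therefore joined by walks of both parities of length at
most $3d+1$, and padding gives $\ex P\le3d+1$.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:exp}. In
Theorem~\ref{thm:main} it is needed only for the final equivalence.

\begin{lemma}\label{lem:two}
If $\Delta_\ell<\infty$, then $\Gamma_\ell\le\Gamma_u+2$.
\end{lemma}

\begin{proof}
We may assume $k=\Gamma_u<\infty$. We first show that any sets $\cB,\cB'$
of positive measure are linked by a \emph{chain}: sets
$\cC_0,\dots,\cC_k$ of positive measure with $\cC_0\subset\cB$,
$\cC_k\subset\cB'$ and $\K_\ell(\cC_{t-1},\cC_t)>0$ for $1\le t\le k$.
Let
\[
f_0=\mathbf 1_{\cB},\qquad
f_t(y)=\int f_{t-1}(x)\K(x,y)\,d\mu(x),\qquad
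\cR_t=\{f_t>0\}.
\]
Then $\K=0$ almost everywhere on $\cR_{t-1}\times(\cS\setminus\cR_t)$.
The upper graph of the partition generated by $\cR_0,\dots,\cR_k,\cB'$
has a walk of length $k$ from a part inside $\cB$ to a part inside
$\cB'$. By induction, this walk is inside $\cR_t$ after $t$ steps. Hence
$\int_{\cB'}f_k\,d\mu>0$, so the set
\[
W=\{(x_0,\dots,x_k)\in\cB\times\cS^{k-1}\times\cB':
\K(x_{t-1},x_t)>0\text{ for }1\le t\le k\}
\]
has positive measure. Fix a countable base of $\cS$. As $\K$ is
continuous almost everywhere, almost every point of $W$ lies in a product
$\cO_0\times\dots\times\cO_k$ of basic open sets with $\inf\K>0$ on each
$\cO_{t-1}\times\cO_t$. One of these countably many products meets $W$ in
positive measure, and then
$\cO_0\cap\cB,\cO_1,\dots,\cO_{k-1},\cO_k\cap\cB'$ is a chain.

Now take $\bA$ with $\diam P_\ell(\bA)<\infty$. Choose a chain for each
ordered pair of its parts, and refine $\bA$ by all the sets in these
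chains. Let $\cD,\cD'$ be parts of the refinement. Every part of $\bA$
has a neighbor in $P_\ell(\bA)$, so there are $\cB,\cB'\in\bA$ with
$\K_\ell(\cD,\cB)>0$ and $\K_\ell(\cB',\cD')>0$. Picking a new part
inside each set of the chain from $\cB$ to $\cB'$ gives a walk of length
$k+2$ from $\cD$ to $\cD'$ in the new lower graph.
\end{proof}

\section{Lifting of walks}\label{sec:lift}

All upper bounds on $\diam G$ come from the following lemma. In its
proof, the first inequality of \eqref{eq:gap} leaves room for a tree, and
the second gives the tree enough leaves.

\begin{lemma}\label{lem:lift}
Fix a partition $\bA$. Suppose that $\Phi=o(\log\log n)$ and that
$k=k(n)$ satisfies $\Phi\le k\le\log n$. With high probability,
$d(u,v)\le k$ for all vertices $u,v$ whose parts are joined by a walk of
length $k$ in $P_\ell(\bA)$.
\end{lemma}

\begin{proof}
Put $c=\eps^2/4$ and $a=\lceil cnp\rceil\le np$. Fix $u\ne v$ and a walk
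$\cA_0,\dots,\cA_k$ from the part of $u$ to the part of $v$. We grow a
tree of depth $k-1$ rooted at $u$, processing one vertex at a time. To
process a vertex $x$ of depth $t\le k-2$, reveal which \emph{candidates}
are adjacent to $x$, the candidates being the vertices of
$V(\cA_{t+1})\setminus\{v\}$ not yet in the tree. If fewer than $a$ are
adjacent, the construction fails. Otherwise $x$ takes $a$ of them as
children if $t<\Phi-1$, and one of them if $t\ge\Phi-1$.

By \eqref{eq:gap} the tree never has more than
$ka^{\Phi-1}\le n/\log n$ vertices, so by (T1) there are always at least
$\eps n$ candidates. Neither $x$ nor any candidate was processed earlier,
so the pairs being revealed are new. By (T2) and Markov's inequality, the
number $Y$ of candidates adjacent to $x$ satisfies, given the past,
\[
\PP(Y<a)\le2^{cnp}\,\E\,2^{-Y}
\le2^{cnp}(1-\eps p/2)^{\eps n}\le e^{-cnp}\le n^{-4}.
\]
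Thus the construction fails with probability at most $n^{-3}$.

If it succeeds, the tree has $a^{\Phi-1}$ leaves in $V(\cA_{k-1})$, and
no pair containing $v$ has been revealed. By (T2) and \eqref{eq:gap}, the
probability that $v$ is adjacent to no leaf is at most
\[
\exp(-\eps p\,a^{\Phi-1})\le\exp\bigl(-(cnp)^\Phi/n\bigr)
\le\exp(-c^\Phi\log^2n)\le n^{-3},
\]
because $c^\Phi=(\log n)^{-o(1)}$. Hence $\PP(d(u,v)>k)\le2n^{-3}$, and
there are fewer than $n^2$ pairs $u,v$.
\end{proof}

\section{Bounding the diameter}\label{sec:diameter}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic} we may fix a partition attaining each of
$\Delta_u$, $\Gamma_u$, $\Delta_\ell$ and $\Gamma_\ell$. All statements
about $G$ below hold with high probability.

\emph{Lower bounds.} Lemma~\ref{lem:count} gives $\diam G\ge\Phi$. By
(T3), a path in $G$ projects to a walk of the same length in the upper
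graph. The partition attaining $\Delta_u$ has two parts joined by no walk
of positive length less than $\Delta_u$. Choosing distinct vertices in
them gives $\diam G\ge\Delta_u$. If $\Phi<\Gamma_u$, the partition
attaining $\Gamma_u$ has two parts joined by no walk of length $\Phi$.
Choose distinct vertices $u,v$ in them. Then $d(u,v)\ne\Phi$, so
$d(u,v)\ge\Phi+1$ by Lemma~\ref{lem:count}.

\emph{Upper bounds.} We may assume $\Delta_\ell<\infty$. Let
$D=\max\{\Delta_\ell,\Phi+1\}$. In cases (i) and (ii) we have
$\Phi<\Delta_\ell$, using $\Delta_u\le\Delta_\ell$ for (i), so $\Phi$ is
bounded and $D=\Delta_\ell$. In case (iii), $D=\Phi+1$. In the lower
graph attaining $\Delta_\ell$, padding joins any two parts by a walk of
length $D-1$ or $D$. Lemma~\ref{lem:lift}, applied to these two lengths,
gives $\diam G\le D$. If $\Phi\ge\Gamma_\ell$, the same lemma with
$k=\Phi$ and the partition attaining $\Gamma_\ell$ gives
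$\diam G\le\Phi$.

Finally, if $\Phi\notin\{\Gamma_u,\Gamma_u+1\}$ in case (iii), then
either $\Phi<\Gamma_u$ or, by Theorem~\ref{thm:exp},
$\Phi\ge\Gamma_u+2\ge\Gamma_\ell$. This proves the equivalence.
\end{proof}

\section{Counterexamples}\label{sec:examples}

We close by justifying the changes (a), (b) and (c). All kernels below
satisfy the standing assumptions, and statements about $G$ again hold
with high probability.

\begin{example}\label{ex:bip}
Take $\cS=[0,1]$ with Lebesgue measure and $0<\theta\le1$. Let
$\K(x,y)=\theta$ if exactly one of $x,y$ is less than $1/2$, and
$\K(x,y)=0$ otherwise. Then $\Delta_\ell=2$ and $\Gamma_u=\infty$, so
$\diam G=\Phi+1$ whenever $\Phi$ is bounded. Yet the partition into
$[1/4,3/4]$ and its complement has a complete upper graph with loops. So
the equivalence is false with ``every upper graph''.
\end{example}

\begin{example}\label{ex:growth}
Fix $\delta>0$ and use the same kernel with $\theta=e^{-3/\delta}$. Let
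$k=\lceil\delta\log\log n\rceil$ and define $p$ by $(np)^k=n\log^2n$.
Then $np\ge\log^4n$, so $\Phi=k$ and \eqref{eq:gap} holds. Counting paths
as in Lemma~\ref{lem:count} gives
\[
\PP(d(u,v)\le\Phi)\le2(\theta np)^\Phi/n\le2/\log n .
\]
The graph is bipartite. Choose $u,v$ on the same side if $\Phi$ is even,
and on opposite sides otherwise. Then $d(u,v)\ne\Phi+1$, so
$\diam G\ge\Phi+2$.
\end{example}

\begin{example}\label{ex:iff}
Let $\cS=[0,1]\cup\{2\}$, with mass $1/2$ spread uniformly on $[0,1]$ and
mass $1/2$ at the point $2$. Let $f:[0,1]\to[0,1]$ be continuous and
vanish exactly at $0$. For $x,y\in[0,1]$ put
\[
\K(x,y)=f(x)f(y),\qquad\K(x,2)=\K(2,x)=1,\qquad\K(2,2)=0 .
\]
In any upper graph, a part overlapping $[0,1]$ is adjacent to every part.
Together with the partition $\{[0,1],\{2\}\}$, this shows that
$\Gamma_u=\Delta_u=\Delta_\ell=2$. Without the excluded values, the
equivalence would give $\diam G=\Phi$ for every fixed $\Phi\ge2$, under
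either quantifier.

Take $f(x)=x^2$. There are two vertices $u,v$ of type at most $n^{-2/3}$
and a vertex $w$ of type $2$. The expected number of edges from $\{u,v\}$
to $V([0,1])$ is at most $2n^{-1/3}$, so all neighbors of $u$ and $v$ lie
in the independent set $V(\{2\})$. Hence $d(u,w)\ne2$ and $d(u,v)\ne3$.
Lemma~\ref{lem:count} now gives $\diam G\ge\Phi+1$ both for $p=n^{-1/3}$,
where $\Phi=2=\Gamma_u$, and for $p=n^{-3/5}$, where
$\Phi=3=\Gamma_u+1$. In particular $\Gamma_\ell=4$, so the upper bound in
Theorem~\ref{thm:exp} is attained.

Now take $f(x)=1/\log(e/x)$ and $p=n^{-1/3}$. All types exceed $n^{-2}$,
so every pair with an end in $V([0,1])$ is an edge with probability at
least $p(3\log n)^{-2}$. Two given vertices lack a common neighbor with
probability at most $\exp(-n^{1/3-o(1)})$, and so $\diam G=2$. The two
choices of $f$ give the same upper and lower graphs for every partition,
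but different diameters for the same $p$. Therefore no criterion in terms
of $\Phi$ and these graphs can decide all the excluded cases.
\end{example}

\end{document}
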